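\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}

\title{A short construction of monopoles on AC $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Oliveira's gluing theorem for large mass monopoles on an asymptotically conical $3$-manifold $X$ with $b^2(X)=0$, including the fact that the glued solutions fill an open subset of the moduli space. The linearized equation is solved in two global steps, one by Hardy's inequality and one by the Riesz representation theorem. No Dirac monopole, weighted Fredholm theory or index formula on $X$ is needed.
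\end{abstract}

Let $(X^3,g)$ be a connected, oriented, asymptotically conical (AC) manifold and $P\to X$ an $SU(2)$-bundle. We give the adjoint bundle $\mathfrak g_P$ the norm $|\xi|^2=-2\operatorname{tr}\xi^2$. A monopole is a pair $c=(A,\Phi)$, made of a connection and a section of $\mathfrak g_P$, for which
\begin{equation}\label{eq:monopole}
e(c):=\ast F_A-\nabla_A\Phi=0 .
\end{equation}
We assume throughout that $b^2(X)=0$, so that $X$ has one end. The mass of a monopole with $F_A\in L^2$ is the limit of $|\Phi|$ along this end, and its charge is the degree of $\Phi/|\Phi|$ there. Deformations $u=(a,\phi)$ of $c$ are taken in the Hilbert space $\cH_c$ of those $u\in L^6$ with
\begin{equation}\label{eq:norm}
\|u\|_{\cH_c}^2=\int_X|\nabla_Au|^2+|[\Phi,u]|^2<\infty .
\end{equation}

\begin{definition}\label{def:moduli}
Let $M_{k,m}$ be the set of smooth monopoles with $F_A\in L^2$, charge $k$ and mass $m$, topologized by the norms \eqref{eq:norm}. Let $\cM_{k,m}$ be its quotient by gauge transformations. We say that $\cM_{k,m}$ is smooth at $[c]$ if the solutions of \eqref{eq:monopole} near $c$ in $c+\cH_c$ form a Hilbert manifold, each is gauge equivalent to an element of $M_{k,m}$, and a neighborhood of $[c]$ has a smooth structure making the quotient map a submersion. Such a structure is unique.
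\end{definition}

Write $\check{\mathbb T}^{k-1}$ for the torus of $k$-tuples of unit complex numbers with product $1$. We shall prove

\begin{theorem}\label{Main1}
Let $k\geq1$ and let $(X,g)$ be AC with $b^2(X)=0$. There are $R_0,C>0$ with the following property. For $R\geq R_0$ and $m\geq R^2$ set
$$X^k(m,R)=\big\{(p_1,\dots,p_k)\in X^k\ \big|\ \operatorname{dist}(p_i,p_j)>4R/m\ \text{ for } i\neq j\big\}.$$
Then there are a smooth fibre bundle $\cP\to X^k(m,R)$, with fibre $H^1(X,\mathbb S^1)\times\check{\mathbb T}^{k-1}$, and a map
$$\tilde h:\cP\to M_{k,m}.$$
If $(A,\Phi)=\tilde h(x)$, then $(A,\Phi/m)$ lies within $CR^{-1/2}$ of the superposition of $k$ BPS monopoles attached to $x$ in section \ref{sec:approx}, in the norm \eqref{eq:norm} of that superposition and of the metric $m^2g$.
\end{theorem}

These monopoles account for all the nearby ones.

\begin{theorem}\label{Main2}
The moduli space is smooth along the image of the induced map $h:\cP\to\cM_{k,m}$, and $h$ is a local diffeomorphism.
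\end{theorem}

\begin{remark}
\begin{enumerate}
\item Take $\mu=R_0^2$, $m\geq\mu$ and $R=\sqrt m$, and identify each fibre of $\cP$ with the model fibre. The separation becomes $4m^{-1/2}$, and Theorem \ref{Main1} gives \cite[Theorem 1]{Ol}. The choice $R=R_0$ allows separations of order $m^{-1}$, so the normalization of the mass is immaterial.
\item In \cite[Theorem 2]{Ol} the domain is written as a product. The phases, however, form a bundle which is nontrivial already for two points in $\R^3$, see \cite{GM,KS}. Theorem \ref{Main2} gives the product statement over every open set on which $\cP$ is trivial. It also yields a local diffeomorphism defined on the whole product, though the $p_i$ then lose their meaning. Indeed, the product is parallelizable with no compact component, so it immerses in a ball of the same dimension \cite{Hi}, and hence in $\cP$.
\end{enumerate}
\end{remark}

Here is the plan. Section \ref{sec:prelim} solves the abelian linearized equation. Section \ref{sec:abelian} rescales to mass $1$ and builds an approximate solution. Its error only has to be small in $L^2$, so its Higgs field can have constant length away from the $p_i$. Section \ref{sec:proof} proves Theorem \ref{Main1}, and the main point is Proposition \ref{prop:linear}. We first remove the component of the data along the Higgs field, using the abelian solution. What is left is a bounded functional on $\cH_c$, so the Riesz theorem inverts the rough Laplacian on it. The Ricci term of the Weitzenb\"ock formula is simply an error, controlled by $\|Ric\|_{L^3}=O(m^{-1})$. Section \ref{sec:moduli} proves Theorem \ref{Main2} with the same tools.

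The gluing of monopoles goes back to Taubes \cite{JT}. The norm \eqref{eq:norm}, the quadratic estimate in it, and the idea of seeking a correction in the image of the adjoint operator are his \cite{JT,Ta}. Floer \cite{Fl} treated asymptotically Euclidean manifolds, and Sun and Wang \cite{SW} recently used a Lax--Milgram form of Taubes' argument on $\R^3$. That argument does not apply directly on $X$, since as a quadratic form on $\cH_c$ the Ricci term does not shrink under rescaling. Oliveira \cite{Ol} instead constructs Dirac monopoles on $X$, matches the masses of the BPS monopoles to them, works in Lockhart--McOwen spaces, and counts parameters with Kottke's index formula \cite{Ko}. The related constructions in \cite{Fo,KS,Es,WK} also start from Dirac monopoles. From \cite{Ol} we keep the parameters and the separation into longitudinal and transverse components. Besides standard analysis, we quote the Sobolev inequality on $X$, the behavior at infinity of finite energy monopoles, and, for Theorem \ref{Main2} only, the zero modes of the BPS monopole.

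\section{Preliminary Remarks}\label{sec:prelim}

We write $\|\cdot\|_s$ for the $L^s$ norm. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{The Linearized Operator}

For any pair $c=(A,\Phi)$ put
$$\nabla_cv=(\nabla_Av,[\Phi,v]),\qquad\Delta_c=\nabla_c^*\nabla_c,\qquad\F=(F_A,\nabla_A\Phi),\qquad\cR=|\F|+|Rm|.$$
Thus $\nabla_c$ is the connection $A+\Phi\,dt$ on $X\times\R$, acting on $t$-independent sections, and $\F$ is its curvature. For $u=(a,\phi)$ we have $e(c+u)=e(c)+d_2u+N(u)$, where
$$d_2u=\ast d_Aa-\nabla_A\phi+[\Phi,a],\qquad N(u)=\tfrac12\ast[a\wedge a]-[a,\phi].$$
The infinitesimal gauge action is $d_1\xi=-\nabla_c\xi$, so $d_1^*d_1=\Delta_c$ and $d_2d_1\xi=[\xi,e(c)]$. On $1$-forms, $d_2d_2^*v=(d_A^*d_A+d_Ad_A^*)v-\ast[\nabla_A\Phi\wedge v]-[\Phi,[\Phi,v]]$. The Weitzenb\"ock formula turns this into
\begin{equation}\label{W1}
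d_2d_2^*v=\Delta_cv+Ric(v)+\ast[e(c)\wedge v].
\end{equation}
For compactly supported sections, integrating by parts and commuting derivatives gives the usual inequalities
\begin{align}
\|\nabla_c^2v\|_2^2&\leq\|\Delta_cv\|_2^2+C\int_X\big(\cR|\nabla_cv|^2+\cR^2|v|^2\big),\label{W2}\\
\|\nabla_cu\|_2^2&\leq\|d_2u\|_2^2+\|d_1^*u\|_2^2+C\int_X\cR|u|^2.\label{W3}
\end{align}

\subsection{Analysis on AC Manifolds}

That $X$ is AC means that outside a compact set it is $(1,\infty)_\rho\times\Sigma$, with $\Sigma$ a closed surface, and that $|\nabla^j(g-g_C)|=O(\rho^{\nu-j})$ for all $j$. Here $g_C=d\rho^2+\rho^2g_\Sigma$ and $\nu<0$. We extend $\rho$ to a smooth positive function, less than $2$ on the compact set. Then $|Rm|\leq C\rho^{-2}$, and
\begin{equation}\label{Sobolev}
\|f\|_6\leq C\|df\|_2\qquad\text{for }f\in C_0^\infty(X),
\end{equation}
see \cite[Corollary 1.3]{He}. We also use Morrey's inequality $\operatorname{osc}f\leq Cs^{1/2}\|df\|_6$, on nearly Euclidean balls of radius $s$ and on the annuli $\{s\leq\rho\leq2s\}$. By Kato's inequality both hold for $f=|v|$, with $\nabla_cv$ on the right.

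The cutoffs $\beta_T=\chi(\rho/T)$ satisfy $|\nabla^j\beta_T|\leq CT^{-j}$, so $\|d\beta_T\|_3\leq C$. It follows that $C_0^\infty$ is dense in $\cH_c$ and that \eqref{Sobolev} holds on $\cH_c$. We use the name $\cH_c$ for $\mathfrak g_P$-valued tensors of any type, and write $\cH_0$ for the corresponding space of real tensors. The abelian version of $d_2$ is $d_2^0(a,\phi)=\ast da-d\phi$. Its two terms are $L^2$-orthogonal, so its kernel in $\cH_0$ consists of the closed $1$-forms.

\begin{lemma}\label{lem:abelian}
The operator $d_2^0:\cH_0\to L^2$ has a bounded right inverse $Q_0$, and $(a,\phi)=Q_0y$ satisfies $d^*(\rho^{-2}a)=0$.
\end{lemma}
\begin{proof}
By density we may assume $y\in C_0^\infty$. Let $-d\phi$ be the $L^2$-projection of $y$ onto the differentials of functions in $\cH_0$. Then $\omega=\ast(y+d\phi)$ is smooth and closed, $\|\omega\|_2\leq\|y\|_2$, and we must solve $da=\omega$.

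Since $b^2=0$, Hodge theory on the compact manifold $\{\rho\leq2\}$ gives a primitive there with $W^{1,2}$ norm at most $C\|\omega\|_2$. Let $a_2\in L^2(\Sigma)$ be its pullback to the boundary. Extend the primitive over the end by
$$a_\rho=a_2+\int_2^\rho\iota_{\partial_\rho}\omega ,$$
regarded as a family of $1$-forms on $\Sigma$. Then $da=\omega$ weakly on $X$. On the end, Hardy's inequality gives
$$\|\rho^{-1}a\|_2^2\leq C\int_2^\infty\|a_\rho\|^2_{L^2(\Sigma)}\frac{d\rho}{\rho^2}\leq C\|a_2\|^2_{L^2(\Sigma)}+C\int_2^\infty\|\iota_{\partial_\rho}\omega\|^2_{L^2(\Sigma)}\,d\rho\leq C\|\omega\|_2^2 .$$
Now replace $a$ by the primitive minimizing $\|\rho^{-1}a\|_2$. It depends linearly on $y$ and satisfies $d^*(\rho^{-2}a)=0$. So it is smooth, and $|d^*a|\leq C\rho^{-1}|a|$. Bochner's formula gives
$$\|\nabla(\beta_Ta)\|_2^2\leq C\|\omega\|_2^2+C\|\rho^{-1}a\|_2^2\leq C\|y\|_2^2,$$
and we let $T\to\infty$.
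\end{proof}

To recognize the mass and charge of our solutions we use the following result of Fadel \cite[Theorems 1.1 and 1.4]{Fa}, which extends results of \cite{JT}. For a smooth monopole on $X$ with $F_A\in L^2$ there is a unique $m\geq0$ with $m-|\Phi|\in L^6$, and $|\Phi|\to m$ uniformly. If $m>0$, the charge is
\begin{equation}\label{charge}
k=\frac1{4\pi m}\int_X\langle F_A\wedge\nabla_A\Phi\rangle .
\end{equation}
If also $k>0$, the pair converges along the end to a reducible connection and a parallel Higgs field on $\Sigma$. It therefore satisfies the boundary conditions of \cite{Ol}.

\subsection{The BPS Monopole}\label{sec:BPS}

Identify $\mathfrak{su}(2)$ with $(\R^3,\times)$. For $z\in\R^3$ put $r=|z|$, $n=-z/r$ and $\Omega=r^{-2}\ast dr$. The BPS monopole \cite{PS}, of charge and mass $1$, is
\begin{equation}\label{BPS}
A=(\kappa-1)\,n\times dn,\qquad\Phi=\lambda n,\qquad\kappa=\frac r{\sinh r},\qquad\lambda=\coth r-\frac1r .
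\end{equation}
For any profile $\kappa$ one has $\nabla_An=\kappa\,dn$ and $F_A=d\kappa\wedge(n\times dn)+(1-\kappa^2)\Omega\,n$. When $\kappa=0$, the connection preserves the $(-i/2)$-eigenbundle of $n$ and has curvature $-\frac i2\Omega$ on it. We call this line bundle with connection the Hopf bundle.

Two more facts are needed in section \ref{sec:moduli}. First, the $L^2$ solutions of $d_2w=0=d_1^*w$ form a $4$-dimensional space \cite{Ta,AH}. It is spanned by $d_1\Phi$ and the translations $\iota_V\F=(\iota_VF_A,\nabla_V\Phi)$, for $V\in\R^3$. Second, the components of $\nabla_A\Phi(0)$ span $\mathfrak{su}(2)$, so the adjoint bundle has no nonzero parallel section on the unit ball. As $W^{1,6}\subset C^0$ is compact, its sections satisfy
\begin{equation}\label{Poincare}
\sup_{r\leq1}|\eta|\leq C\|\nabla_c\eta\|_{L^6(r\leq1)} .
\end{equation}
This inequality survives any change of $c$ which is small in $L^6$.

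\section{Abelian Connections}\label{sec:abelian}

If $(A,\Phi)$ is a monopole of mass $1$ for $m^2g$, then $(A,m\Phi)$ is a monopole of mass $m$ for $g$. \emph{From now on we use the metric $m^2g$ and look for mass $1$.} We put $\varepsilon=R^{-1/2}$ and take $R_0$ as large as needed. Constants $C$ depend only on $k$ and the original metric.

The constants in \eqref{Sobolev} and Lemma \ref{lem:abelian} are scale invariant. On the other hand, since $\rho^{-2}\in L^3$, we now have
\begin{equation}\label{Rm}
|Rm|\leq Cm^{-2},\qquad\|Rm\|_3\leq Cm^{-1}.
\end{equation}
Choose an oriented frame of $TX$ which is dilation invariant on the end, and orthonormalize it. This gives normal coordinates $z_q$ around each $q\in X$. On $|z_q|\leq3R$ the metric is Euclidean up to $O(|z_q|^2/m^2)$, and the derivative of $z_q$ in a unit direction $\dot q$ is $-\dot q+O(|z_q|/m)$. Both estimates may be differentiated.

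For $p\in X^k(m,R)$ the closed balls of radius $2R$ around the $p_i$ are disjoint, and we use the coordinates $z_{p_i}$ on them. Let $r$ be the distance to $\{p_1,\dots,p_k\}$, $\chi_s=\chi(r/s)$ and $B_i=B_{R/3}(p_i)$.

\begin{lemma}\label{lem:form}
There is a closed $2$-form $\omega_p$ on $X\setminus\{p_i\}$, equal to $\Omega$ on $r\leq R/2$, such that on $r\geq R/8$
$$|\omega_p|+|\nabla\omega_p|\leq CR^{-2},\qquad\|\omega_p\|_2\leq C\varepsilon .$$
On that region it depends smoothly on $p$ in $L^2\cap C^\infty_{loc}$, and its first $p$-derivatives obey the same bounds.
\end{lemma}
\begin{proof}
The $3$-form $\theta=d\chi_R\wedge\Omega$ has $|\nabla^j\theta|\leq C_jR^{-3-j}$ and $\|\theta\|_{6/5}\leq C\varepsilon$. By \eqref{Sobolev} and the Riesz theorem there is a unique $\varphi\in\cH_0$ with $d\ast d\varphi=-\theta$, and $\|d\varphi\|_2\leq C\varepsilon$. Interior estimates on balls of radius $R$ give $|\nabla^jd\varphi|\leq C_jR^{-2-j}$. On $r\leq R$ the form $\ast d\varphi$ is closed, and its radial primitive $b$ has $|\nabla^jb|\leq C_jR^{-1-j}$. Set
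$$\omega_p=\chi_R\Omega+\ast d\varphi-d(\chi_{R/2}b).$$
The $p$-derivatives of $\theta$ obey the same bounds as $\theta$, so the same argument estimates those of $\omega_p$.
\end{proof}

\begin{definition}
A gluing datum over $p$ is a Hermitian line bundle $L\to X\setminus\{p_i\}$ with a connection of curvature $-\frac i2\omega_p$, together with a connection preserving isometry to the Hopf bundle over each $B_i\setminus\{p_i\}$. We let $\cP$ be the set of isomorphism classes of gluing data, over all $p\in X^k(m,R)$.
\end{definition}

\begin{proposition}
$\cP$ is a smooth bundle over $X^k(m,R)$ with fibre $H^1(X,\mathbb S^1)\times\check{\mathbb T}^{k-1}$.
\end{proposition}
\begin{proof}
As $X$ retracts to a $2$-complex, $H_2(X,\mathbb Z)$ is free, and hence zero. So $H_2(X\setminus\{p_i\},\mathbb Z)$ is generated by the spheres $\partial B_i$, on which $\omega_p/4\pi$ has period $1$. Thus $L$ exists. The isometries exist because punctured balls are simply connected.

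Two data over $p$ differ by a flat line bundle on $X$ trivialized over the $B_i$. The fibre is therefore a torsor for
$$H^1(X,\cup_iB_i;\mathbb S^1)=\operatorname{Hom}\big(H_1(X,\cup_iB_i),\mathbb S^1\big)\cong H^1(X,\mathbb S^1)\times\check{\mathbb T}^{k-1},$$
where we used $H_1(X,\cup_iB_i)\cong H_1(X)\oplus\mathbb Z^{k-1}$. The holonomies along paths generating this group give smooth local trivializations.
\end{proof}

\subsection{The Approximate Solution}\label{sec:approx}

Given $x\in\cP$, define a pair $c_0=(A_0,\Phi_0)$ as follows. On $r>R/4$ take the induced connection on $L\oplus L^{-1}$ and the parallel Higgs field $n=\operatorname{diag}(-i/2,i/2)$. On each $B_i$ take \eqref{BPS}, with $\kappa$ replaced by $\chi_{R/8}\kappa$ and $\lambda$ by $1-\chi_{R/8}(1-\lambda)$. The given isometries identify the two pairs on the overlaps. All $SU(2)$-bundles on $X$ are trivial, so we may regard $c_0$ as a pair on $P$.

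Put $e_0=e(c_0)$ and
$$\sigma=(1-\chi_{1/2})\,n .$$
This is a smooth section of $\mathfrak g_P$. It commutes with $\Phi_0$, vanishes near the $p_i$, has length $1$ on $r\geq1$, and is parallel on $r\geq R/4$. Unless otherwise indicated, $\nabla$, $\Delta$, $d_1$, $d_2$, $\F$, $\cR$ and $\cH$ now refer to $c_0$.

\begin{lemma}\label{lem:error}
The approximate solution satisfies
\begin{gather}
|\nabla\sigma|+|\nabla^2\sigma|\leq Ce^{-r},\label{sigma}\\
\cR+|\nabla\F|\leq C(1+r)^{-2}+CR^{-2},\qquad\|\cR\|_3\leq C,\label{curv}\\
\|e_0\|_2+\|e_0\|_3\leq C\varepsilon.\label{error}
\end{gather}
\end{lemma}
\begin{proof}
The first two lines follow from the formulas for $\nabla_An$ and $F_A$ after \eqref{BPS}, from Lemma \ref{lem:form} and from \eqref{Rm}. On $r\leq R/8$ the pair solves the Euclidean equation, so $|e_0|\leq Cr^2m^{-2}|\F|\leq Cm^{-2}$. On $R/8\leq r\leq R/4$ we have $|e_0|\leq C|\F|\leq CR^{-2}$. Elsewhere $e_0=\ast\omega_p\,\sigma$. Hence $\|e_0\|_2\leq C\varepsilon$ and $\|e_0\|_\infty\leq CR^{-2}$, which gives \eqref{error}.
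\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We record the basic properties of $\cH$, invert $d_2$ up to a small error, and then apply the contraction principle.

\subsection{Function Spaces}

Let $\cK=\{v\in\cH:\nabla v\in\cH\}$, with norm $\|v\|_\cH+\|\nabla v\|_\cH$. Let $\cL=L^2\cap\cH^*$ be the space of $L^2$ sections whose $L^2$ pairing is bounded on $\cH$, with the sum of the two norms. For a $\mathfrak g_P$-valued tensor $u$ set
$$u^\Vert=\langle u,\sigma\rangle,\qquad u^\perp=u-u^\Vert\sigma .$$
By \eqref{Sobolev} and $\|\nabla\sigma\|_3\leq C$, the maps $u\mapsto u^\Vert$ and $f\mapsto f\sigma$ between $\cH$ and $\cH_0$ have norm at most $C$.

\begin{lemma}\label{lem:spaces}
For $u,w\in\cH$ and $v\in\cK$,
\begin{gather}
\|u^\perp\|_2\leq C\|u\|_\cH,\qquad\|v\|_\infty\leq C\|v\|_\cK,\label{perp}\\
\|[u,w]\|_2\leq C\|u\|_\cH\|w\|_\cH,\qquad\|[v,w]\|_\cH\leq C\|v\|_\cK\|w\|_\cH.\label{products}
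\end{gather}
Moreover $\Delta:\cK\to\cL$ is an isomorphism, and $\|\Delta^{-1}\|\leq C$.
\end{lemma}
\begin{proof}
On $r\geq1$ we have $|\Phi_0|\geq\lambda(1)>0$, so $|u^\perp|\leq C|[\Phi_0,u]|$. The region $r\leq1$ has bounded volume, so there \eqref{Sobolev} controls the $L^2$ norm. The bound on $\|v\|_\infty$ is Morrey's inequality, as $v,\nabla v\in L^6$.

Interpolation between $L^2$ and $L^6$ now gives $\|u^\perp\|_3\leq C\|u\|_\cH$. Multiples of $\sigma$ commute, so $|[u,w]|\leq|u^\perp||w|+|u||w^\perp|$, and H\"older's inequality proves the first product estimate. The second follows from $\nabla[v,w]=[\nabla v,w]+[v,\nabla w]$.

For $y\in\cL$ the Riesz theorem gives a unique $v\in\cH$ with $\Delta v=y$, and $\|v\|_\cH\leq\|y\|_\cL$. Apply \eqref{W2} to $\beta_Tv$ and let $T\to\infty$. Since $\cR$ is bounded in $L^\infty\cap L^3$, we obtain $\|v\|_\cK\leq C\|y\|_\cL$.
\end{proof}

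\subsection{The Linear Equation}

\begin{proposition}\label{prop:linear}
There is a linear map $Q:L^2\to\cH$ with $\|Q\|\leq C$ and $\|d_2Q-1\|\leq C\varepsilon$.
\end{proposition}
\begin{proof}
For a real pair $f=(a,\phi)$, the Leibniz rule and $[\Phi_0,\sigma]=0$ give
\begin{equation}\label{Leibniz}
d_2(f\sigma)=(d_2^0f)\sigma-f\cdot\nabla\sigma,\qquad\text{where }f\cdot\nabla\sigma=\ast(a\wedge\nabla_{A_0}\sigma)+\phi\nabla_{A_0}\sigma .
\end{equation}
Given $y\in L^2$, take $f=Q_0y^\Vert$. What remains to be solved for is
$$Sy:=y-d_2(f\sigma)=y^\perp+f\cdot\nabla\sigma .$$
We have $\|Sy\|_2\leq\|y\|_2+C\|f\|_6\|\nabla\sigma\|_3\leq C\|y\|_2$. For $w\in\cH$ we have $\langle y^\perp,w\rangle=\langle y,w^\perp\rangle$, so \eqref{perp} and \eqref{sigma} give
$$\Big|\int_X\langle Sy,w\rangle\Big|\leq\|y\|_2\|w^\perp\|_2+C\|f\|_6\|\nabla\sigma\|_{3/2}\|w\|_6\leq C\|y\|_2\|w\|_\cH .$$
Thus $Sy\in\cL$, and $v=\Delta^{-1}Sy$ satisfies $\|v\|_\cK\leq C\|y\|_2$. Define
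\begin{equation}\label{Q}
Qy=f\sigma+d_2^*v .
\end{equation}
Then $\|Qy\|_\cH\leq C\|y\|_2$, and by \eqref{W1}
\begin{equation}\label{remainder}
d_2Qy-y=Ric(v)+\ast[e_0\wedge v].
\end{equation}
By \eqref{Rm} and \eqref{error}, this has $L^2$ norm at most $C(\|Ric\|_3+\|e_0\|_3)\|v\|_6\leq C\varepsilon\|y\|_2$.
\end{proof}

\subsection{The Nonlinear Equation}

\begin{proposition}\label{prop:solution}
There is $\delta>0$, independent of $R$, $m$ and $x$, such that $e(c_0+Qy)=0$ has exactly one solution with $\|y\|_2\leq\delta$. This solution has $\|y\|_2\leq C\varepsilon$, and $c=c_0+Qy$ is a smooth monopole of mass $1$ and charge $k$.
\end{proposition}
\begin{proof}
The equation reads
\begin{equation}\label{fixed}
y=-e_0-(d_2Q-1)y-N(Qy).
\end{equation}
By \eqref{products} and Proposition \ref{prop:linear}, the right side has Lipschitz constant $C(\varepsilon+\delta)$ on the ball $\|y\|_2\leq\delta$. Choose $\delta$ and then $R_0$ so that this constant is at most $\frac12$ and $\|e_0\|_2\leq\delta/2$. Then there is a unique fixed point, and $\|y\|_2\leq2\|e_0\|_2$.

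In \eqref{Q}, $f$ solves the first order elliptic system of Lemma \ref{lem:abelian}, and $v$ solves $\Delta v=Sy$. So $Q$ and, by \eqref{remainder}, $d_2Q-1$ map $L^2\cap W^{j,s}_{loc}$ to $W^{j+1,s}_{loc}$ for $2\leq s<\infty$. From $Qy\in L^6$ and \eqref{fixed} we get successively $y\in L^3_{loc}$, $Qy\in L^8_{loc}$ and $y\in L^4_{loc}$. As $W^{j,4}_{loc}$ is an algebra for $j\geq1$, induction shows that $y$ and $c$ are smooth.

By \eqref{products}, the curvature $\F$ of $c_0+u$ depends continuously in $L^2$ on $u\in\cH$. So $c$ has $F_A\in L^2$, and its mass is $1$ because $1-|\Phi|\in L^6$. The integrand in \eqref{charge} is $d\langle F_A,\Phi\rangle$. The integral is therefore unchanged by compactly supported $u$, and by density it is constant on $c_0+\cH$. At $c_0$ it equals $\sum_i\int_{\partial B_i}\Omega=4\pi k$.
\end{proof}

Let $\tilde h(x)$ be the monopole $c$, scaled back to the metric $g$. This proves Theorem \ref{Main1}.

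\section{Passing to the Moduli Space}\label{sec:moduli}

Fix $x\in\cP$ over $p$, and let $c=c_0+u$, with $u=Qy$, be the monopole just constructed. Write $d_1^c$ and $d_2^c$ for the operators at $c$. By \eqref{products},
\begin{equation}\label{onto}
\|d_2^c-d_2\|\leq C\varepsilon,\qquad\|d_2^cQ-1\|\leq C\varepsilon .
\end{equation}
So $d_2^c$ is onto, and the solutions near $c$ in $c+\cH$ form a Hilbert manifold $Z$ with tangent space $\ker d_2^c$. We shall show that the gluing parameters and the gauge transformations together give a chart of $Z$. By \eqref{products} again, a small change of $c_0$ in $\cH$ only replaces the norms of $\cH$, $\cK$ and $\cL$ by equivalent ones.

\subsection{Varying the Parameters}

Let $\alpha\in\cH_0$ be a real $1$-form which is closed on the $B_i$. Let $f_i$ be its primitive on $B_i$ with $f_i(p_i)=0$, so that $|f_i|\leq Cr^{1/2}\|\alpha\|_{\cH_0}$. The \emph{twist} of $c_0$ by $\alpha$ is the pair equal to $e^{f_i\sigma}\cdot c_0$ on $B_i$ and to $c_0-\alpha\sigma$ on $r>R/4$. Twisting fixes $\sigma$ and subtracts $d\alpha$ from $\omega_p$. Since $W^{2,2}(B_i)$ is an algebra, the twist is a smooth function of $\alpha$ with values in $c_0+\cH$. Its derivative at $0$ is
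$$\tau(\alpha)=-\alpha\sigma-\sum_if_i\nabla\sigma,\qquad\text{and}\qquad\|\tau(\alpha)\|_\cH\leq C\|\alpha\|_{\cH_0}$$
by \eqref{sigma}.

For $q\in X^k$ close to $p$, let $\psi_q$ be the diffeomorphism which is the identity on $r\geq2R$ and satisfies
$$z_{p_i}\circ\psi_q=\chi_Rz_{q_i}+(1-\chi_R)z_{p_i}$$
near $p_i$. Pull back $c_0$ and $\sigma$ by $\psi_q$, identifying $\psi_q^*P$ with $P$ by $A_0$-parallel transport along short geodesics. The closed form $\psi_q^*\omega_p-\omega_q$ lies in $L^2$ and vanishes on the $B_i$. Let $b_q$ be its primitive given by Lemma \ref{lem:abelian}.

For closed $\alpha\in\cH_0$, let $c_0(q,\alpha)$ be the twist of $\psi_q^*c_0$ by $b_q+\alpha$. Up to a $W^{2,2}_{loc}$ gauge transformation, this is the approximate solution of a gluing datum $\pi(q,\alpha)$ over $q$. The construction of section \ref{sec:proof} is gauge covariant in $(c_0,\sigma)$. It therefore corrects $c_0(q,\alpha)$ to a solution $c(q,\alpha)$ representing $h(\pi(q,\alpha))$.

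Let $\cT$ be the Banach space of triples $t=(\dot q,\alpha,\xi)$, with $\dot q\in T_pX^k$, $\alpha\in\cH_0$ a closed $1$-form, and $\xi\in\cK$ a section of $\mathfrak g_P$. With $q=\exp_p\dot q$, define near $0\in\cT$
$$\Psi_0(t)=e^\xi\cdot c_0(q,\alpha),\qquad\Psi(t)=e^\xi\cdot c(q,\alpha),\qquad\pi(t)=\pi(q,\alpha).$$
The form $\alpha$ acts on gluing data through the class in $H^1(X,\cup_iB_i;\R)$ defined by $(\alpha,f_i)$. Every class occurs, since a smooth form which on the end is pulled back from $\Sigma$ lies in $\cH_0$. Thus $\pi$ is a submersion. The kernel of $d\pi$ consists of the triples $(0,d\zeta,\xi)$ with all $\zeta(p_i)=0$.

\begin{lemma}\label{lem:derivative}
The maps $\Psi_0$ and $\Psi$ are smooth near $0$, with values in $c_0+\cH$. Their derivatives $D_0$ and $D$ at $0$ satisfy $\|D_0\|\leq C$ and $\|D-D_0\|\leq C\varepsilon$.
\end{lemma}
\begin{proof}
By \eqref{products}, the action of $e^\xi$ on $c_0+\cH$ is a convergent power series in $\xi\in\cK$, and the contribution $[\xi,u]$ of $\xi$ to $D-D_0$ has norm at most $C\varepsilon\|\xi\|_\cK$. So $\Psi_0$ is smooth, and
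\begin{equation}\label{D0}
D_0t=\iota_V\F+\tau(\dot b)+\tau(\alpha)+d_1\xi ,
\end{equation}
where $V$ and $\dot b$ are the derivatives of $\psi_q$ and $b_q$. Let $\|t\|\leq1$. The field $V$ is supported in $r\leq2R$ and bounded in $C^1$. Hence $\|\iota_V\F\|_\cH\leq C$ by \eqref{curv}, and $\|\dot b\|_{\cH_0}\leq C\varepsilon$ by Lemma \ref{lem:form}. This bounds $D_0$. From now on $\xi=0$.

We claim that $\|d_2D_0t\|_2\leq C\varepsilon$. This is clear for the term $\tau(\dot b)$. Next, $d_2\iota_V\F$ is the derivative of $e(\psi_q^*c_0)$. On $r<R/8$ this error is $(\ast-\ast_q)\psi_q^*F_{A_0}$, with $\ast_q$ the Euclidean star of $z_{q_i}$, and its derivative is $O(m^{-2})$. On $R/8\leq r\leq2R$ we have $|d_2\iota_V\F|\leq CR^{-2}$ by \eqref{curv}. Finally $d_2\tau(\alpha)=\sum_if_i[\sigma,e_0]$, where $|f_i|\leq CR^{1/2}$. Here $[\sigma,e_0]=O(R^{-4})$, since it is $O(m^{-2})$ on $r\leq R/8$ and is bounded by $C|\nabla^2\sigma|$ everywhere. The claim follows.

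We now differentiate the operator \eqref{Q} along the family. The operator $Q_0$ is constant. The sections $\sigma$ and $\nabla\sigma$ vary smoothly, and only on the $B_i$. By \eqref{sigma}, the variations $\dot\sigma=\nabla_V\sigma$, $\nabla\dot\sigma$ and $(\nabla\sigma)^{\displaystyle\cdot}=\nabla\dot\sigma+[D_0t,\sigma]$ are $O(e^{-r/2})$. So the maps $y\mapsto f\sigma\in\cH$ and $y\mapsto Sy\in\cL$ have derivatives bounded by $C$. The operators
$$\nabla:\cK\to L^2\cap\cH,\qquad\nabla^*:L^2\cap\cH\to\cL$$
are affine functions of the pair, with linear parts bounded by \eqref{products}. This controls the derivatives of $d_2^*$ and $\Delta^{-1}$. Hence $Q$ is smooth in $(q,\alpha)$, and $\|\dot Q\|\leq C$.

By \eqref{onto} and the implicit function theorem, $y$ is smooth in $(q,\alpha)$, and so is $\Psi$. Differentiating the equation gives $d_2^cQ\dot y=-d_2^c(D_0t+\dot Qy)$. By the claim and \eqref{onto}, $\|\dot y\|_2\leq C\varepsilon$. Therefore $Dt-D_0t=\dot Qy+Q\dot y$ has norm at most $C\varepsilon$.
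\end{proof}

\subsection{The Tangent Space}

If all $\zeta(p_i)=0$, twisting by $d\zeta$ is the gauge transformation $e^{\zeta\sigma}$. So
\begin{equation}\label{equivariance}
D(0,d\zeta,\xi)=d_1^c(\zeta\sigma+\xi).
\end{equation}
To remove this redundancy, let $\cT_0\subset\cT$ be the closed subspace on which
$$\zeta_t:=\xi^\Vert-\sum_i(1-|\sigma|^2)f_i$$
vanishes. For any $t$, the triple $(\dot q,\alpha+d\zeta_t,\xi-\zeta_t\sigma)$ lies in $\cT_0$ and has the same images as $t$ under $D$ and $d\pi$.

\begin{proposition}\label{prop:iso}
The map $D:\cT_0\to\ker d_2^c$ is an isomorphism.
\end{proposition}

We need two lemmas about gauge directions.

\begin{lemma}\label{lem:density}
For any smooth pair on an AC manifold, an element of $\cH$ of the form $d_1\eta$ is a limit in $\cH$ of elements $d_1\xi$ with $\xi\in C_0^\infty$.
\end{lemma}
\begin{proof}
Since $\nabla\eta\in L^6$, Morrey's inequality on dyadic annuli gives $|\eta|=o(\rho^{1/2})$. On $U=\{T\leq\rho\leq2T\}$ we then have
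$$\|d\beta_T\otimes\eta\|_\cH\leq CT^{-1/2}\sup_U|\eta|+C\|\nabla\eta\|_{L^6(U)}\to0 .$$
So $d_1(\beta_T\eta)\to d_1\eta$, and it remains to mollify.
\end{proof}

\begin{lemma}\label{lem:BPS}
At the BPS monopole on $\R^3$, every $w\in\cH$ with $d_2w=0$ has the form $\iota_V\F+d_1\eta$ with $V\in\R^3$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:spaces} holds here with the same proof. The form $d_2^0w^\Vert=O(e^{-r}|w|)$ lies in $L^{6/5}\cap L^2$. As $d_2^0(d_2^0)^*$ is the flat Laplacian, the Riesz theorem gives $f\in L^2\cap\cH_0$ with $d_2^0f=d_2^0w^\Vert$. Then $f-w^\Vert=d\zeta$ with $|\zeta|=O(r^{1/2})$, and
$$w'=w-d_1(\zeta\sigma)=w^\perp+f\sigma+\zeta\nabla\sigma\in L^2\cap\cH .$$
So $w'-d_1\Delta^{-1}d_1^*w'$ is one of the $L^2$ solutions listed in section \ref{sec:BPS}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
\emph{1. $D$ is bounded below on $\cT_0$.} By Lemma \ref{lem:derivative} it suffices to prove $\|t\|\leq C\|w\|_\cH$ for $w=D_0t$. By \eqref{D0}, the inner product of $\Phi_0$ with the Higgs component of $w$ is $\frac12V(|\Phi_0|^2)$. On the unit ball around $p_i$ we have $|\Phi_0|=\lambda(r)$ and $V=-\dot q_i+O(|\dot q_i|/m)$. Hence $|\dot q|\leq C\|w\|_\cH$, and after subtracting $D_0(\dot q,0,0)$ we may assume $\dot q=0$.

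Now $w=d_1\eta$ on $B_i$, where $\eta=f_i\sigma+\xi$. By \eqref{Poincare} and Morrey's inequality, $|\eta|\leq C(1+r)^{1/2}\|w\|_\cH$. The condition $\zeta_t=0$ says that $f_i=\eta^\Vert$ on $B_i$ and that $\xi^\Vert=0$ elsewhere. Differentiating it, we find
$$\alpha=-w^\Vert+\langle\eta,\nabla\sigma\rangle,\qquad d_1\xi=w-\tau(\alpha)=w^\perp+\langle\eta,\nabla\sigma\rangle\sigma+\eta^\Vert\nabla\sigma ,$$
where the terms containing $\nabla\sigma$ are absent outside the $B_i$. By \eqref{sigma} and \eqref{perp}, these formulas bound $\alpha$ in $\cH_0$, and $d_1\xi$ in $L^2\cap\cH$, by $C\|w\|_\cH$.

\emph{2. $D$ is onto.} Its image $D\cT=D\cT_0$ is closed by step 1. Suppose that surjectivity fails along a sequence of triples $(R,m,x)$ with $R\to\infty$. For each, choose $w\in\ker d_2^c$ with $\|w\|_\cH=1$, orthogonal to the image. Then
\begin{equation}\label{almost}
\|d_2w\|_2\leq C\varepsilon,\qquad|\langle w,D_0t\rangle_\cH|\leq C\varepsilon\|t\|\quad\text{for all }t\in\cT .
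\end{equation}
Around each $p_i$, a subsequence of $w$ converges weakly to an element of $\ker d_2\subset\cH$ for the BPS monopole. By \eqref{almost} the limit is orthogonal to $d_1C_0^\infty$. It is also orthogonal to the translations, because $\nabla\iota_V\F$ converges locally and is dominated by $C(1+r)^{-2}\in L^2(\R^3)$. By Lemmas \ref{lem:density} and \ref{lem:BPS} the limit vanishes. By Rellich's theorem, $w\to0$ in $L^2(r\leq s)$ for each fixed $s$, and so $\|e^{-r}w\|_{L^2(\cup B_i)}\to0$.

It follows that $d_2^0w^\Vert=(d_2w)^\Vert+O(|\nabla\sigma||w|)$ tends to $0$ in $L^2$. So the closed form $\alpha=Q_0d_2^0w^\Vert-w^\Vert$ equals $-w^\Vert+o(1)$ in $\cH_0$. It tends weakly to $0$ around each $p_i$, so its primitives $f_i$ tend to $0$ locally uniformly. By \eqref{sigma}, $\tau(\alpha)=w^\Vert\sigma+o(1)$ in $\cH$. By \eqref{Leibniz}, $d_2w^\perp\to0$ in $L^2$.

As $w^\perp$ is bounded in $L^2\cap\cH$, the section $\xi=\Delta^{-1}d_1^*w^\perp$ is bounded in $\cK$. Its weak limits around the $p_i$ lie in $\cH$ and are killed by $\Delta$, so they vanish. Thus $w'=w^\perp-d_1\xi$ is bounded in $L^2$ and tends to $0$ in each $L^2(r\leq s)$. By \eqref{curv}, $\int_X\cR|w'|^2\to0$. Also $d_1^*w'=0$, and $d_2w'=d_2w^\perp-[\xi,e_0]\to0$ in $L^2$. Now \eqref{W3} gives $\|w'\|_\cH\to0$.

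We have shown that $w=D_0(0,\alpha,\xi)+o(1)$, with $(0,\alpha,\xi)$ bounded in $\cT$. This contradicts \eqref{almost} and $\|w\|_\cH=1$.
\end{proof}

\subsection{The Gauge Orbits}

By Proposition \ref{prop:iso}, $\Psi|_{\cT_0}$ is a chart of $Z$ around $c$. In this chart the map $Z\to\cM_{k,m}$ is $h\circ\pi$, and $\pi|_{\cT_0}$ is a submersion. So $h$ is continuous and open. It remains to show that $h$ is injective near $x$.

We first check the infinitesimal statement
\begin{equation}\label{infinitesimal}
Dt=d_1^c\eta\ \text{ for some }\eta\quad\Longleftrightarrow\quad d\pi(t)=0 .
\end{equation}
The implication to the left is \eqref{equivariance}. Conversely, if $Dt=d_1^c\eta$, Lemma \ref{lem:density} gives $\xi_j\in C_0^\infty$ with $D(t-(0,0,\xi_j))\to0$. Move these triples to $t_j\in\cT_0$ as above. Then $t_j\to0$ by Proposition \ref{prop:iso}, while $d\pi(t_j)=d\pi(t)$. So $d\pi(t)=0$.

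Now take a finite dimensional subspace of $\cT_0$ on which $d\pi$ is an isomorphism. If $h$ were not injective near $x$, there would be $t_j\neq t_j'$ in this subspace, both tending to $0$, and gauge transformations with $\gamma_j\cdot\Psi(t_j)=\Psi(t_j')$. Put $\delta_j=\|t_j'-t_j\|$. We may assume that $(t_j'-t_j)/\delta_j\to t\neq0$. Regarding $\gamma_j$ as an endomorphism of the associated rank two bundle, we have
$$\delta_j^{-1}\nabla_{\Psi(t_j)}\gamma_j=-\big(Dt+o(1)\big)\gamma_j\qquad\text{in }L^6 .$$
Let $\eta_j$ be the trace-free part of $\gamma_j$, which is a section of $\mathfrak g_P$. By \eqref{Poincare} and Morrey's inequality, $\eta_j/\delta_j$ is bounded in $W^{1,6}_{loc}$. After changing signs, $\gamma_j\to1$ locally uniformly. A subsequence of $\eta_j/\delta_j$ then converges weakly to some $\eta$ with $d_1^c\eta=Dt$. As $d\pi(t)\neq0$, this contradicts \eqref{infinitesimal}.

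So $h$ is a homeomorphism from a neighborhood of $x$ onto a neighborhood of $[c]$, and it identifies the quotient map on $Z$ with the submersion $\pi$. This proves Theorem \ref{Main2}.

\end{document}
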